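\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}

\begin{document}

\title[A MIDPOINT PROOF ...]{A MIDPOINT PROOF OF THE CONDITIONAL PRINCIPLE FOR THIN SETS.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the Gibbs conditioning principle
for thin sets due to Cattiaux and Gozlan. The conditional law of $k$
coordinates is compared directly with its limit, through the relative entropy
of the midpoint of these two measures. Generalized $I$-projections, the
Pythagoras inequality and Csisz\'ar's conditional inequality are not needed.
\end{abstract}

\section{\bf Introduction}\label{Intro}

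Consider independent random variables $X_1,X_2,\ldots$ with common law $\alpha$
on a Polish space $E$, and their empirical measure
$L_n=\frac1n\sum_{i=1}^n\delta_{X_i}$. Suppose that $L_n$ is forced to lie in a
convex set $C$, and let $\alpha^*$ be the element of $C$ with least relative
entropy with respect to $\alpha$. The Gibbs conditioning principle predicts
that, for fixed $k$,
$$\mathcal L\big(X_1,\ldots,X_k \,\big|\, L_n\in C\big)
\ \xrightarrow[n\to\infty]{}\ \alpha^{*\otimes k}.$$
For sets with a large enough interior this is a theorem of Csisz\'ar
\cite{Csi84} (see \cite{DZ96,LN02,CCR24} for refinements and extensions).
\smallskip

When $C$ is thin, the conditioning event may have probability zero. Cattiaux
and Gozlan \cite{CG} therefore condition on $L_n\in C_n$, where the convex sets
$C_n$ decrease to $C$. Their main general result, \cite[Theorem 2.7]{CG},
gives convergence in total variation provided that the minimal entropy on
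$C_n$ and the exponential cost of the event $\{L_n\in C_n\}$ both approach the
minimal entropy on $C$. The purpose of this note is to give a simpler proof of
that theorem.
\smallskip

The proof in \cite{CG} passes through an auxiliary measure $\alpha_n^*$, the
generalized $I$-projection of $\alpha$ on $C_n$. It quotes three results from
\cite{Csi75,Csi84}: the existence of $\alpha_n^*$, the Pythagoras inequality
for $\alpha_n^*$, and Csisz\'ar's bound on the entropy of the conditional law
with respect to $\alpha_n^{*\otimes k}$. The first requires a Cauchy sequence
argument, the second a perturbation argument along minimizing sequences, and
the third rests on the other two. Pinsker's inequality is then applied twice.

Here no auxiliary projection is constructed, and none of these results is used.
The conditional law and $\alpha^{*\otimes k}$ both have entropy at most
$kH(C\mid\alpha)+o(1)$. Their midpoint has its marginals in $C_n$, so its
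entropy is at least $kH(C\mid\alpha)-o(1)$. By uniform convexity of the entropy
the two measures are close. This is the whole argument.
\smallskip

The ingredients are classical. Computing the entropy of the conditioned sample,
cutting the sample into blocks and locating its marginal in the constraint set
are all ideas of \cite{Csi84}; the survey \cite[Section 6]{Yu} presents this
method for one coordinate and a fixed set. The midpoint inequality comes from
the parallelogram identity, which is applied in \cite{Csi75} to two terms of a
minimizing sequence (see also \cite{BL91} for strong convergence obtained from
strict convexity of the entropy). Our contribution is to apply it on $E^k$, to
the conditional law and its limit, and to observe that the rest of the theory
can then be dispensed with.
\medskip

Section \ref{Main} fixes the notation and contains the statement
(Theorem \ref{main}) with its complete proof.

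Section \ref{Test} concerns the topology in which the $C_n$ are closed. The
test functions defining it are $\alpha$-integrable in all the applications of
\cite{CG}, but this is not written in their statement. We show that some such
condition is necessary, and that the same proof works under the weakest
possible one. The applications themselves, including the separate result on
volatility calibration, are not revisited.

\section{\bf Notation and main result.}\label{Main}

We write $M_1(E)$ for the set of Borel probability measures on $E$, and
$\|\cdot\|_{TV}$ for the total variation norm (the $\mathbb L^1$ norm of a
density). All entropies are taken with respect to a power of $\alpha$. For
$Q\in M_1(E^j)$ we thus abbreviate
$$H(Q)=H(Q\mid\alpha^{\otimes j})=\int u\log u\,d\alpha^{\otimes j}$$
if $Q$ has density $u$, with $H(Q)=+\infty$ if it has no density. In particular
$H(\nu^{\otimes k})=kH(\nu)$. The usual equivalent definition
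(\cite[Lemma 1.4.3]{DE}) is
\begin{equation}\label{DV}
H(Q)=\sup\left\{\int\varphi\,dQ-\log\int e^{\varphi}\,d\alpha^{\otimes j}\ ,\
\varphi\in C_b(E^j)\right\}.
\end{equation}
For $A\subseteq M_1(E)$ put $H(A)=\inf_{\nu\in A}H(\nu)$. An $I$-projection of
$\alpha$ on $A$ is an element of $A$ at which this infimum is attained. (In
\cite{CG} it is defined as the limit of the minimizing sequences, when this
limit belongs to $A$. Such a limit attains the infimum, since $H$ is lower
semicontinuous by \eqref{DV}.)
\smallskip

Let $G$ be a family of real Borel functions on $E$, and let $M_G$ be the set of
$\nu\in M_1(E)$ that integrate every $g\in G$. This set is convex and contains
all empirical measures. The $G$-topology on $M_G$ is generated by the maps
$\nu\mapsto\int g\,d\nu$, $g\in G$. We call $A\subseteq M_1(E)$ \emph{$G$-closed}
if $A\cap M_G$ is closed in $M_G$.

In this section we assume that $\alpha\in M_G$. This holds for the narrow
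topology, the $\tau$-topology and the Orlicz classes used in \cite{CG}. The
general case is settled in Section \ref{Test}.

Events $\{L_n\in A\}$ are always understood to be measurable. When such an event
has positive probability, $\alpha^n_{A,k}$ denotes the law of
$(X_1,\ldots,X_k)$ conditioned on it.
\smallskip

We need two well known properties of $H$, whose proofs we include.

\begin{lemma}\label{entropy}
\leavevmode
\begin{enumerate}
\item[(\ref{entropy}.1)] Let $Q\in M_1(E^j)$, and let $Q_{I_1},\ldots,Q_{I_m}$ be
its marginals on the blocks of a partition of $\{1,\ldots,j\}$. Then
$H(Q)\geq\sum_{i=1}^m H(Q_{I_i})$.
\item[(\ref{entropy}.2)] Let $Q,R\in M_1(E^j)$ have finite entropy, and let
$W=\frac12(Q+R)$. Then
$$\tfrac14\,\|Q-R\|_{TV}^2\ \leq\ H(Q)+H(R)-2H(W).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For the first point take $\varphi(x)=\sum_i\varphi_i(x_{I_i})$ in \eqref{DV}.
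Both terms split into sums over the blocks, and we optimize each $\varphi_i$.

For the second, let $w$ be the density of $W$. Those of $Q$ and $R$ can be
written $(1+t)w$ and $(1-t)w$, where $t$ is a function with values in $[-1,1]$.
Set $\psi(y)=(1+y)\log(1+y)+(1-y)\log(1-y)$. Since $\psi(0)=\psi'(0)=0$ and
$\psi''\geq2$, we have $\psi(y)\geq y^2$. Hence
$$H(Q)+H(R)-2H(W)=\int\psi(t)\,dW\geq\Big(\int|t|\,dW\Big)^2
=\tfrac14\,\|Q-R\|_{TV}^2 . \qedhere$$
\end{proof}

Here is the result of Cattiaux and Gozlan.

\begin{theorem}[{\cite[Theorem 2.7]{CG}}]\label{main}
Let $C_1\supseteq C_2\supseteq\cdots$ be convex $G$-closed subsets of $M_1(E)$,
with intersection $C$. Suppose that
\begin{enumerate}
\item[(\ref{main}.1)] $H(C)<+\infty$,
\item[(\ref{main}.2)] there is an $I$-projection $\alpha^*$ of $\alpha$ on $C$,
\item[(\ref{main}.3)] $H(C_n)\to H(C)$ as $n\to\infty$,
\item[(\ref{main}.4)] $\liminf_{n\to\infty}\frac1n\log\P(L_n\in C_n)\geq-H(C)$.
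\end{enumerate}
Then $\|\alpha^n_{C_n,k}-\alpha^{*\otimes k}\|_{TV}\to0$ for every $k\geq1$.
\end{theorem}

\begin{proof}
Put $h=H(C)=H(\alpha^*)$, $h_n=H(C_n)$ and $p_n=\P(L_n\in C_n)$. By
(\ref{main}.1) and (\ref{main}.4), $p_n>0$ for large $n$. Fix such an $n\geq k$,
and write $n=mk+r$ with $0\leq r<k$.

Let $P$ be the law of $(X_1,\ldots,X_n)$ given $L_n\in C_n$, and $P_j$ its
marginal on the first $j$ coordinates, so that $P_k=\alpha^n_{C_n,k}$. The
measure $P$ is exchangeable and has density $\mathbf 1_{\{L_n\in C_n\}}/p_n$,
whence $H(P)=-\log p_n$. Since $P_1\leq\alpha/p_n$ we have $P_1\in M_G$, and
Lemma \ref{mean} below gives $P_1\in C_n$.

Apply (\ref{entropy}.1) to $P$, with $m$ blocks of size $k$ and $r$ singletons:
$$-\log p_n\ \geq\ mH(P_k)+rH(P_1)\ \geq\ mH(P_k)+rh_n .$$
Next let $W=\frac12(P_k+\alpha^{*\otimes k})$. Each of its $k$ one-dimensional
marginals equals $\frac12(P_1+\alpha^*)$, which lies in the convex set $C_n$.
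So (\ref{entropy}.1) also gives
$$H(W)\ \geq\ kh_n .$$
Inserting these two bounds in (\ref{entropy}.2), we get
\begin{equation}\label{bound}
\tfrac14\,\big\|P_k-\alpha^{*\otimes k}\big\|_{TV}^2
\ \leq\ H(P_k)+kh-2kh_n
\ \leq\ \frac nm\Big(-\frac1n\log p_n-h_n\Big)+k\,(h-h_n).
\end{equation}
As $n\to\infty$ we have $n/m\to k$. By (\ref{main}.3) and (\ref{main}.4), the
upper limit of the right hand side is at most $0$.
\end{proof}

It remains to check that $P_1\in C_n$. This is the only place where closedness
matters.

\begin{lemma}\label{mean}
Let $A$ be convex and $G$-closed, and let $P\in M_1(E^n)$ be exchangeable, with
$L_n\in A$ $P$-almost surely. If $P_1\in M_G$, then $P_1\in A$.
\end{lemma}

\begin{proof}
Take $g=(g_1,\ldots,g_d)\in G^d$ and consider the convex set
$K=\{\int g\,d\nu\ ,\ \nu\in A\cap M_G\}\subseteq\R^d$. Under $P$ the random
vector $\int g\,dL_n$ lies in $K$ and has mean $\int g\,dP_1$. This mean belongs
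to $\overline K$, because $\overline K$ is an intersection of closed
half-spaces. Thus every basic neighbourhood
$\{\nu\in M_G\ ,\ |\int g\,d\nu-\int g\,dP_1|<\varepsilon\}$ of $P_1$ meets $A$.
Since $A$ is $G$-closed, $P_1\in A$.
\end{proof}

\begin{remark}\label{speed}
The shorter argument loses no quantitative information, except for a constant.
Call $a$ and $b$ the two terms on the right of \eqref{bound}. Both are
nonnegative (for $a$, use $H(P_k)\geq kH(P_1)\geq kh_n$). The estimates used in
\cite{CG} bound the distance by $\sqrt{2a}+\sqrt{2b}$. Ours is $2\sqrt{a+b}$,
which is at most $\sqrt2$ times larger. As $n/m\leq2k$, one may also let
$k=k_n\leq n$ grow, provided that $k_n(-\frac1n\log p_n-h_n)$ and $k_n(h-h_n)$
tend to $0$. Finally, the proof uses the inclusion $C\subseteq C_n$ but not the
monotonicity of the sequence.
\end{remark}

\section{\bf Non integrable test functions.}\label{Test}

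We now drop the assumption $\alpha\in M_G$. Say that a Borel set $B$ is
\emph{good} if $\int_B|g|\,d\alpha<+\infty$ for all $g\in G$, and put
$$s=\sup\,\{\alpha(B)\ ,\ B\ \text{good}\}.$$
Finite unions of good sets are good. We may therefore choose an increasing
sequence of good sets $E_j$ whose union $E_\infty$ has measure $s$. Every good
set is then contained in $E_\infty$ up to an $\alpha$-null set.

Clearly $s=1$ when $\alpha\in M_G$. On the other hand, $s=\frac12$ when $G$
consists of all real Borel functions on $[0,1]$ and $\alpha$ is the average of
$\delta_0$ and Lebesgue measure. The next result shows that $s=1$ is exactly
the condition needed.

\begin{proposition}\label{general}
\leavevmode
\begin{enumerate}
\item[(\ref{general}.1)] If $s=1$, Theorem \ref{main} and inequality
\eqref{bound} remain true.
\item[(\ref{general}.2)] If $s=0$, no subset of $M_G$ satisfies (\ref{main}.1).
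\item[(\ref{general}.3)] If $0<s<1$ and $G$ contains the bounded Borel
functions, there is a constant sequence $C_n=C\subseteq M_G$ which satisfies the
hypotheses of Theorem \ref{main} but not its conclusion.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s=1$ and fix $n$ with $p_n>0$. Condition instead on the symmetric event
$$\{L_n\in C_n\}\cap\{X_1,\ldots,X_n\in E_j\},$$
whose probability $p_{n,j}$ increases to $p_n$ as $j\to\infty$. The first
marginal of the new conditional law is at most $\mathbf 1_{E_j}\alpha/p_{n,j}$,
so it belongs to $M_G$. The proof of \eqref{bound} thus applies unchanged, with
$p_{n,j}$ in place of $p_n$. As $j\to\infty$ these conditional laws converge to
$P$ in total variation. This yields \eqref{bound}, hence (\ref{general}.1).
\smallskip

For the other two points, note that if $\nu\in M_G$ has density $f$ with
respect to $\alpha$, then each set $\{f\geq1/l\}$, $l\geq1$, is good. Hence
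$\nu(E_\infty)=1$. This is impossible when $s=0$, which proves
(\ref{general}.2).

If $0<s<1$, choose $B=E_j$ with $\alpha(B)>0$, and set
$$D=B\cup E_\infty^c,\qquad C=\{\nu\in M_G\ ,\ \nu(D)=1\}.$$
The set $C$ is convex and $G$-closed. By the previous observation, any
$\nu\in C$ with finite entropy is carried by $B$, so that
$H(\nu)\geq-\log\alpha(B)$ by Jensen's inequality. Equality holds for
$\alpha^*=\alpha(\,\cdot\mid B)\in C$. Moreover
$\P(L_n\in C)=\alpha(D)^n\geq\alpha(B)^n$, so the four hypotheses hold. But
$\alpha^n_{C,1}=\alpha(\,\cdot\mid D)$ for every $n$. This measure charges
$E_\infty^c$, whereas $\alpha^*$ does not.
\end{proof}

\end{document}
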